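\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hf}{\tfrac12}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\MPS}{\mathrm{MPS}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\begin{frontmatter}

\title{Boundary Integrability from Fuzzy Spheres of Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the matrix product states (MPS) of all fuzzy spheres $S^{d-1}$, $3\le d\le N$, are integrable in the $\so_N$ symmetric spin chain. They belong to a larger integrable family, built from $\so_d$ vector operators that commute with the Casimir, whose $K$-matrix is a shifted resolvent of the $\so_d$ generators. For $d<N$ this family contains every irreducible integrable MPS made of $d$ independent Hermitian matrices. In $\mathcal N=4$ SYM it gives new two-parameter sets of classical defects with $SO(5)$ and $SO(6)$ symmetry. We derive a closed formula for the overlaps of the fuzzy $S^5$ MPS with Bethe states of the $\so_6$ chain at every bond dimension. For general $d$ and $N$ we show that, under an explicit rank condition, the overlaps depend on the bond representation through a single determinant of size $\lfloor d/2\rfloor$.
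\end{abstract}

\end{frontmatter}

\section{Introduction}

The spectrum of an integrable spin chain is not enough to follow its evolution after a quench. One also needs the overlaps of the initial state with the eigenstates \cite{CE}. These are tractable for integrable boundary states, which are annihilated by the parity-odd charges \cite{PPV1,PPV2}. For such states a universal formula expresses the overlaps through Gaudin determinants and a $K$-matrix \cite{G23,G24}, and it has been proved for a wide class of states of $\mathfrak{gl}_N$ chains \cite{G25}.

Integrable matrix product states (MPS) also compute one-point functions in defect versions of $\mathcal N=4$ SYM, where the matrices are the classical values of the scalar fields. The best understood examples are the fuzzy $S^2$ \cite{LKZ,BLKZ,LKL} and the fuzzy $S^4$ \cite{LGKLP}. De Leeuw and Holguin studied the first odd charge and proposed that the odd-dimensional fuzzy spheres of Ramgoolam \cite{Ram} are integrable as well \cite{LH}. Gombor and Holguin proved this for $S^3$ and computed the overlaps \cite{GH}. Their $K$-matrix uses relations special to four dimensions, and they left open the construction for higher $\so_{2r}$. To our knowledge neither a proof of integrability nor an overlap formula has appeared for $S^5$. The recent formulas of \cite{G26} allow arbitrary bond representations, but they concern $\mathfrak{gl}_N$ chains and $K$-matrices linear in the generators.

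In this letter we treat all dimensions together. The only property of a fuzzy sphere that matters is that its coordinates form an $\so_d$ vector commuting with the quadratic Casimir. This property implies integrability in the $\so_N$ chain for every $N\ge d$, and for $d<N$ we prove the converse. For $d\ge5$ it holds in many more representations than the standard fuzzy spheres, so the list of integrable defects in \cite{LH} has to be enlarged. We then compute the overlaps of the fuzzy $S^5$ in closed form, and obtain a determinant formula that relates all members of the family with the same $d$.

Section \ref{s:alg} defines the matrices. Section \ref{s:chain} fixes the spin chain conventions and lists the known results that we use. Section \ref{s:K} contains the $K$-matrix and the classification, and section \ref{s:ov} the overlaps. Section \ref{s:con} discusses the defects and what remains open.

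\section{Fuzzy sphere algebra}\label{s:alg}

Write $d=2r+\epsilon\ge3$ with $\epsilon\in\{0,1\}$, and set $\rho=(d-1)/2$. Let $V_\mu$ be the irreducible representation of $\so_d$ with highest weight $\mu=(\mu_1,\dots,\mu_r)$ and anti-Hermitian generators $F_{ij}=-F_{ji}$. With
\begin{equation}
l_i=\mu_i+\tfrac d2-i,
\end{equation}
the Casimir $C=-\hf\sum F_{ij}^2$ has the value $C_\mu=\sum_il_i^2+\text{const}$. A vector operator is a set of maps $Y_a:V_\mu\to V_\nu$ with
\begin{equation}\label{vec}
[F_{ij},Y_a]=\delta_{ja}Y_i-\delta_{ia}Y_j .
\end{equation}
The product $\mathbb C^d\otimes V_\mu$ is multiplicity free. It contains the dominant weights among $\nu=\mu\mp e_i$, and also $\nu=\mu$ if $d$ is odd and $\mu_r>0$. For each such $\nu$ there is one vector operator up to scale, which we normalize by $\sum_aY_aY_a^\dagger=1$.

We abbreviate $(FY)_i=\sum_jF_{ij}Y_j$ and $(YF)_i=\sum_jY_jF_{ji}$, and likewise for other matrices. Equation \eqref{vec} gives $FY+YF=2\rho Y$ and $FY-YF=[C,Y]$. Hence
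\begin{equation}\label{eigY}
FY=(\rho-\xi)Y,\qquad YF=(\rho+\xi)Y,\qquad \xi=\hf(C_\mu-C_\nu).
\end{equation}
Here $\xi=\pm l_i-\hf$ for $\nu=\mu\mp e_i$, and $\xi=0$ for $\nu=\mu$.

The matrix $F=(F_{ij})$ is a Hermitian operator on $\mathbb C^d\otimes V_\mu$. By \eqref{eigY} its resolvent is
\begin{equation}\label{res}
G(x)=(x+\rho-F)^{-1},\qquad G_{ij}(x)=\sum_\nu\frac{Y_i^\dagger Y_j}{x-\xi},
\end{equation}
where $Y$ and $\xi$ depend on $\nu$. In particular $F-\rho$ is annihilated by the characteristic polynomial \cite{BG}
\begin{equation}\label{p}
p(x)=x^\epsilon\prod_{i=1}^r\left[(x+\hf)^2-l_i^2\right].
\end{equation}
We will also need the Perelomov--Popov formula \cite{Molev}
\begin{equation}\label{PP}
\sum_iG_{ii}(x)=1+\frac1{2x}-\left((-1)^d+\frac1{2x}\right)\frac{p(-x)}{p(x)} .
\end{equation}
Both sides vanish at infinity and have residue $\dim V_\nu/\dim V_\mu$ at $x=\xi$.

A vector operator commutes with $C$ exactly when $\xi=0$. This happens in two cases, and we call the corresponding weights \emph{admissible}:
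\begin{equation}\label{adm}
\begin{aligned}
&d\text{ odd},&&\mu_r>0,&&B_\mu=V_\mu,&&X_a=\cR\,Y_a,\\
&d\text{ even},&&\mu_r=\hf,&&B_\mu=V_\mu\oplus V_{\bar\mu},&&X_a=\cR\,(Y_a+Y_a^\dagger).
\end{aligned}
\end{equation}
Here $\bar\mu$ is $\mu$ with the sign of $\mu_r$ reversed. In the first case the phase of $Y$ is chosen to make it Hermitian. In both cases the $X_a$ are Hermitian matrices on the bond space $B_\mu$, and
\begin{equation}\label{sphere}
\sum_aX_a^2=\cR^2,\qquad \operatorname*{Res}_{x=0}G_{ij}(x)=\frac{X_iX_j}{\cR^2}.
\end{equation}

The standard fuzzy spheres \cite{Ram,LH} are vector operators for $\mu=(\frac n2,\dots,\frac n2)$ when $d$ is odd, and for $\mu=(\frac n2,\dots,\frac n2,\hf)$ with odd $n$ when $d$ is even. By uniqueness they are special cases of \eqref{adm}. For $d=3,4$ there are no other cases.

For $d=5$ one has $X_a\propto\sum\varepsilon_{aijkl}F_{ij}F_{kl}$ in any representation with $\mu_2>0$. The smallest new example is the 16-dimensional $\mu=(\frac32,\hf)$. There $X_5$ has eigenvalues proportional to $\pm3,\pm5$, which cannot occur in a direct sum of standard four-spheres of equal radius.

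\section{Integrable $SO(N)$ spin chains and their overlaps}\label{s:chain}

Let $\mathbb P$ and $\mathbb K$ be the permutation and trace operators on $\mathbb C^N\otimes\mathbb C^N$, and let $\kappa=N/2-1$. The $R$-matrix and the transfer matrix are
\begin{equation}
R(x)=1+\frac{\mathbb P}{x}-\frac{\mathbb K}{x+\kappa},\qquad
t(x)=\Tr_0R_{0L}(x-\xi_L)\cdots R_{01}(x-\xi_1),
\end{equation}
and $R(x)R(-x)=1-x^{-2}$. The inhomogeneities $\xi_c$ are zero unless stated otherwise. We set $X_a=0$ for $a>d$ and define
\begin{equation}
\langle\MPS|=\sum_{a_1,\dots,a_L}\Tr(X_{a_L}\cdots X_{a_1})\,\langle a_1,\dots,a_L| .
\end{equation}
The state is \emph{integrable} \cite{PPV1} if
\begin{equation}\label{int}
\langle\MPS|\,t(x)=\langle\MPS|\,t(-x-\kappa)\quad\text{for all }L .
\end{equation}
The operator on the right is the space reflection of $t(x)$.

For any operators $Y_a$ define the $N\times N$ matrices
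\begin{equation}\label{A}
A^Y_a(x)_{ij}=\delta_{ij}Y_a+\frac{\delta_{ia}Y_j}{x}-\frac{\delta_{ja}Y_i}{x+\kappa}=A^Y_a(-x-\kappa)_{ji}.
\end{equation}
Then $\langle\MPS|t(x)$ is the MPS built from the $A^X_a(x)$. The $KT$-relation \cite{G24} for one site with inhomogeneity $\xi$ reads
\begin{equation}\label{KT}
K(x)\,A^Y_a(x-\xi)=A^Y_a(-x-\kappa-\xi)\,K(x).
\end{equation}
An invertible solution for $Y=X$ and $\xi=0$ implies \eqref{int}.

When we discuss overlaps we take $N\ge5$ and even length $L=2m$. Let $|\bu\rangle$ be a Bethe state with momentum-carrying roots $u_1,\dots,u_M$, and let $Q(x)=\prod_j(x-iu_j)$. If the Bethe roots avoid a finite set of singular points, its eigenvalue $\tau(x)$ obeys \cite{Resh,MZ}
\begin{equation}\label{tau}
x^L\tau(x)=(x+1)^L\,\frac{Q(x-\hf)}{Q(x+\hf)}+O(x^L).
\end{equation}
We consider \emph{regular} Bethe states. This means that \eqref{tau} holds and that the zeros of $Q$ are simple, lie outside $\hf\mathbb Z$, and never differ by one. We also take $Q$ to be even, as required by the pair structure of non-vanishing overlaps \cite{PPV1,GB}.

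For $N=6$ there are two further sets of roots, with Baxter polynomials $Q_v$ and $Q_w$ defined in the same way. The Bethe equations for $Q_v$ state that there is a polynomial $\tilde Q_v$ such that
\begin{equation}\label{br}
[x,y]_v:=\tilde Q_v(x)Q_v(y)-Q_v(x)\tilde Q_v(y)
=Q_v(x)Q_v(y)\sum_{k=y+1/2}^{x-1/2}\frac{Q(k)}{Q_v(k+\hf)Q_v(k-\hf)}
\end{equation}
whenever $x-y$ is a positive integer. The same holds for $Q_w$. We use two known results for this chain.

The first is the overlap of the dimer state $\langle\delta|=(\sum_a\langle a,a|)^{\otimes m}$, a special case of the two-site formula of \cite{G23}. It is non-zero only for singlets ($M=L$) with achiral pair structure $\mathbf w=-\mathbf v$. Up to a phase,
\begin{equation}\label{dimer}
\frac{\langle\delta|\bu\rangle}{\sqrt{\langle\bu|\bu\rangle}}
=2^{-m}\prod_{j=1}^{m}\frac1{\sqrt{u_j^2(u_j^2+\frac14)}}\;\sqrt{\frac{\det\mathbb G_+}{\det\mathbb G_-}} .
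\end{equation}
The product contains one root from each pair, and $\mathbb G_\pm$ are the achiral Gaudin matrices of \cite{G23,G24}, which also appear in \cite{GH}.

The second concerns fused transfer matrices. Identify $\mathbb C^6=\Lambda^2\mathbb C^4$ and take as auxiliary space the $\mathfrak{gl}_4$ representation with highest weight $\lambda$. For a Gelfand--Tsetlin pattern $(\lambda_{ki})$ with top row $\lambda$, put $h_{ki}=z+\lambda_{ki}-i$. The Lax operator $\mathcal L(z)$ acts on the component $\lambda+e_a+e_b$ of the tensor product, $a<b$, as the number $h_{4a}h_{4b}$. With $(Q_1,Q_2,Q_3)=(Q_v,Q,Q_w)$, the tableau sum \cite{BR,KNS} for the eigenvalue of $T_\lambda(z)=\Tr\mathcal L_L\cdots\mathcal L_1$ is
\begin{equation}\label{tab}
\sum_{\text{patterns}}(h_{21}h_{22})^L\prod_{k=1}^3
\frac{\prod_{i=1}^{k-1}Q_k(h_{k-1,i}+\frac{k-3}2)\prod_{i=1}^{k+1}Q_k(h_{k+1,i}+\frac{k-1}2)}
{\prod_{i=1}^{k}Q_k(h_{ki}+\frac{k-3}2)\,Q_k(h_{ki}+\frac{k-1}2)} .
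\end{equation}

\section{Fuzzy sphere $K$-matrix and classification}\label{s:K}

\subsection{The $K$-matrix}

Extend $G_{ij}$ and $Y_a$ by zero to indices larger than $d$. In any representation of $\so_d$ define
\begin{equation}\label{K}
K_{ij}(x)=G_{ij}(x)-\frac{\delta_{ij}}{2x+\kappa},\qquad i,j=1,\dots,N .
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{Every vector operator $Y:V_\mu\to V_\nu$ satisfies the $KT$-relation \eqref{KT} with the $K$-matrix \eqref{K} and $\xi=\hf(C_\mu-C_\nu)$. In particular, the MPS of every admissible weight is integrable for all $N\ge d$.}
\medskip

We first show that
\begin{equation}\label{gl}
G_{ij}Y_a+\frac{G_{ia}Y_j}{x-\xi}=Y_aG_{ij}+\frac{Y_iG_{aj}}{x+\xi}.
\end{equation}
This is trivial if an index exceeds $d$. Otherwise multiply both sides, as matrices in $i,j$, on the left and on the right by $S=x+\rho-F$. By \eqref{eigY} we have $SY=(x+\xi)Y$ and $YS=(x-\xi)Y$. So \eqref{gl} is equivalent to $Y_aS_{ij}+\delta_{ia}Y_j=S_{ij}Y_a+\delta_{ja}Y_i$, which is \eqref{vec}.

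In components, \eqref{KT} reads
\begin{equation}\label{KTc}
K_{ij}Y_a+\frac{K_{ia}Y_j}{x-\xi}-\frac{\delta_{ja}(KY)_i}{x-\xi+\kappa}
=Y_aK_{ij}+\frac{Y_iK_{aj}}{x+\xi}-\frac{\delta_{ia}(YK)_j}{x+\xi+\kappa}.
\end{equation}
Write $K=G+k$ with $k=-1/(2x+\kappa)$. Then \eqref{eigY} gives
\begin{equation}
\frac{KY}{x-\xi+\kappa}=-\frac{kY}{x+\xi},\qquad \frac{YK}{x+\xi+\kappa}=-\frac{kY}{x-\xi}.
\end{equation}
Each side of \eqref{KTc} is therefore the corresponding side of \eqref{gl} plus
\[
k\left(\delta_{ij}Y_a+\frac{\delta_{ia}Y_j}{x-\xi}+\frac{\delta_{ja}Y_i}{x+\xi}\right).
\]
Since $K(x)$ is invertible at large $x$, Result 1 follows.

For $d=N$ and $u=x+\kappa/2$, the matrix \eqref{K} is proportional to $(u+F-\frac N4)(u-F+\frac N4)^{-1}$. This is the solution of the reflection equation found by Isaev, Molev and Ogievetsky \cite{IMO}. What we add is its extension to $N>d$ and its relation to one-site MPS.

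Equation \eqref{gl} also determines a cubic relation among the $X_a$. Take $Y=X$, set $j=a$ and sum over $a$. This gives $x\sum_aX_aG_{ia}=(1+\frac1x-\sum_aG_{aa})X_i$. Letting $x\to0$ and using \eqref{PP} and \eqref{sphere}, we find
\begin{equation}\label{sigma}
\sum_aX_aX_iX_a=\sigma X_i,\qquad \frac{\sigma}{\cR^2}=\epsilon-\sum_{l_i\neq1/2}\frac1{l_i^2-\frac14}.
\end{equation}

\subsection{Classification}

\noindent\textbf{Result 2.} \emph{Let $X_1,\dots,X_N$ be Hermitian matrices that act irreducibly and span a space of dimension $d$, with $3\le d<N$. If their MPS is integrable, then up to an $O(N)$ rotation and a unitary change of basis they are the matrices \eqref{adm} for some admissible $\mu$ and some $\cR$.}
\medskip

No symmetry of the state is assumed. After a rotation, $X_1,\dots,X_d$ are linearly independent and the others vanish. In this proof Latin indices are at most $d$ and Greek indices exceed $d$.

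\emph{Existence of a $K$-matrix.} We adapt an argument of \cite{PPV2}. On the line $\operatorname{Re}x=-\kappa/2$ the matrices $A_a^X(x)$ and $A_a^X(-x-\kappa)$ are Hermitian. By \eqref{int}, all words in the two sets have equal traces, so the sets are unitarily equivalent. Thus \eqref{KT} with $\xi=0$ has an invertible solution at every point of the line. It is a linear system with rational coefficients, so it has a rational solution $K(x)$ with $\det K\not\equiv0$.

\emph{Reduction to a $d\times d$ block.} Use \eqref{KTc} with the three indices equal to $(N,N,a)$. This shows that $K_{NN}$ commutes with all $X_a$, so it is a scalar function $k(x)$. The choices $(i,N,N)$ and $(N,j,N)$ give
\[
(KX)_i=(XK)_i=-k\,\frac{x+\kappa}{x}\,X_i .
\]
The remaining equations for $H_{ij}=K_{ij}-k\delta_{ij}$ then become
\begin{equation}\label{H}
x[H_{ij},X_a]+H_{ia}X_j-X_iH_{aj}=0,\qquad HX=XH=\varphi X,\qquad \varphi=-k\,\frac{2x+\kappa}{x}.
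\end{equation}

We claim that $H\ne0$. If $H=0$ then $k=0$, and the choice $(i,\beta,\alpha)$ gives $X_iK_{\alpha\beta}=0$. The $X_i$ have no common kernel, so both diagonal blocks of $K$ vanish. Invertibility then requires $N=2d$, so there are two Greek indices $\alpha\ne\beta$. The choices $(\beta,\alpha,\beta)$ and $(i,\alpha,a)$ give
\[
\sum_iX_iK_{i\alpha}=0,\qquad x[K_{i\alpha},X_a]=X_iK_{a\alpha}.
\]
By the second equation, the leading coefficient of the column $(K_{i\alpha})_i$ at large $x$ consists of scalars. By the first, these scalars vanish. So $K$ has a zero column, which is a contradiction.

\emph{Emergence of $\so_d$.} Rescale $K$ so that $H=H^{(0)}+H^{(1)}/x+\dots$ with $H^{(0)}\neq0$. By the first equation in \eqref{H}, the $H^{(0)}_{ij}$ are scalars. By the second and linear independence, they are proportional to $\delta_{ij}$. We normalize $H^{(0)}_{ij}=\delta_{ij}$. At the next order,
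\[
[H^{(1)}_{ij},X_a]=\delta_{ja}X_i-\delta_{ia}X_j,\qquad H^{(1)}X=XH^{(1)} .
\]
Write $H^{(1)}_{ij}=F_{ij}+b_{ij}$, with $F_{ij}$ traceless and $b_{ij}$ scalar. The operators $F_{ij}+F_{ji}$ and $F_{ij}+F_{ij}^\dagger$ are traceless and commute with all $X_a$, so they vanish. The same applies to the difference of the two sides of the $\so_d$ commutation relations. Thus the bond space is a unitary representation of $\so_d$, and $X$ is a vector operator.

The second equation above now reads $[C,X_i]=\sum_j(b_{ji}-b_{ij})X_j$. Since $C$ is rotation invariant, so is the antisymmetric tensor $b_{ji}-b_{ij}$. For $d\ge3$ it must vanish, so $X$ commutes with $C$.

\emph{The bond space.} By section \ref{s:alg}, $X$ can only connect the representations listed in \eqref{adm}, and irreducibility leaves a single admissible $\mu$. On the multiplicity spaces $X$ acts by one matrix. We can diagonalize it when $d$ is odd, and bring it to singular value form when $d$ is even. Irreducibility then forces all multiplicities to be one, which proves Result 2.

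For $N=6$ this shows that the fuzzy $S^2$ states and the fuzzy $S^3$ states of \cite{GH} are the only irreducible Hermitian solutions with $d=3$ and $d=4$.

\section{Overlap formulas}\label{s:ov}

\subsection{The fuzzy five-sphere}

Let $d=N=6$, $\mu=(\frac n2,\frac n2,\hf)$ and $s=(n+1)/2$. Then $l=(s+\frac32,s+\hf,\hf)$, and \eqref{sigma} gives $\sigma=-2\cR^2/(s(s+2))$.

\medskip\noindent\textbf{Result 3.} \emph{The overlap of the fuzzy $S^5$ MPS with a regular Bethe state vanishes unless the state is a singlet with achiral pair structure. In that case, up to a phase,}
\begin{equation}\label{S5}
\frac{\langle\MPS|\bu\rangle}{\sqrt{\langle\bu|\bu\rangle}}
=2\left(\frac{\cR^2}{4s(s+2)}\right)^{L/2}\Lambda_s
\prod_{j=1}^{L/2}\frac1{\sqrt{u_j^2(u_j^2+\frac14)}}\;\sqrt{\frac{\det\mathbb G_+}{\det\mathbb G_-}},
\end{equation}
\emph{where}
\begin{equation}\label{Lam}
\Lambda_s=Q(\hf)\sum_{\alpha,\beta=1}^{s}(\alpha\beta)^L\,
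\frac{[\alpha,-\beta]_v\,[s+1,\alpha]_w\,[-\beta,-s-1]_w}
{Q(\alpha-\hf)Q(\alpha+\hf)Q(\beta-\hf)Q(\beta+\hf)} .
\end{equation}

The derivation follows the dressing method of \cite{LGKLP,GKMQ}, in which an MPS is written as a transfer matrix acting on a simpler state. The two halves of $B_\mu$ have $\mathfrak{gl}_4$ weights $\lambda=(s-1,0,0,-s)$ and $\lambda+e_1+e_4$. The product of $V_\lambda$ with $\mathbb C^6$ contains at most the components $(a,b)=(1,2),(2,3),(2,4),(1,4)$.

At $z=2$ we have $(h_{4i})=(s,0,-1,-s-2)$, so $\mathcal L(2)$ vanishes on the first three components. The projector onto the fourth is the residue in \eqref{sphere}. Therefore
\begin{equation}
\mathcal L_{ij}(2)=-\frac{s(s+2)}{\cR^2}\,X_iX_j .
\end{equation}
Contracting two Lax operators with a dimer produces $\sum_aX_aX_iX_aX_j=\sigma X_iX_j$. Hence
\begin{equation}\label{dress}
\langle\delta|\,T_\lambda(2)=\left(-\frac{2s(s+2)}{\cR^2}\right)^m
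\sum_{a_1,\dots,a_L}\Tr_{V_\lambda}(X_{a_L}\cdots X_{a_1})\,\langle a_1,\dots,a_L| .
\end{equation}
The trace over the other half of $B_\mu$ is this state translated by one site. It has the same overlap, because a Bethe state with even $Q$ has zero momentum.

It remains to evaluate \eqref{tab}. At $z=2$ the patterns are
\[
(h_{3i})=(a,0,-b-1),\qquad (h_{2i})=(\alpha,-\beta),\qquad h_{11}=g,
\]
with $1\le\alpha\le a\le s$, $0\le\beta\le b\le s$ and $-\beta<g\le\alpha$. The summand is
\begin{multline*}
(\alpha\beta)^L\,
\frac{Q(\hf)\,Q_v(\alpha)Q_v(-\beta)\,Q_w(\alpha)Q_w(-\beta)\,Q_w(s+1)Q_w(-s-1)}
{Q(\alpha-\hf)Q(\alpha+\hf)Q(\beta-\hf)Q(\beta+\hf)}\\
\times\frac{Q(g-\hf)}{Q_v(g-1)Q_v(g)}\,
\frac{Q(a+\hf)}{Q_w(a)Q_w(a+1)}\,
\frac{Q(-b-\hf)}{Q_w(-b-1)Q_w(-b)} .
\end{multline*}
By \eqref{br}, the sums over $g$, $a$ and $b$ give the three brackets in \eqref{Lam}, and the terms with $\beta=0$ vanish. These sums can be done before setting $z=2$, so integer zeros of $Q_v$ or $Q_w$ cause no singularity. The eigenvalue is thus $\Lambda_s$, and \eqref{dress} together with \eqref{dimer} gives \eqref{S5}.

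As a check, take the Konishi state, with $L=2$, $Q=x^2+\frac1{12}$ and $[x,y]_{v,w}=(x-y)(xy+\frac13)$. For two sites the MPS equals $\frac13\cR^2\dim V_\mu\,\langle\delta|$, which requires $\Lambda_s=-\frac13s(s+2)\dim V_\mu$. Formula \eqref{Lam} gives $\Lambda_1=-4$ and $\Lambda_2=-96$, in agreement with $\dim V_\mu=4$ and $36$.

\subsection{A determinant formula for all spheres}

We return to general $d$ and $N$, and write $\langle\MPS_\mu|$ for the state with radius
\begin{equation}\label{rad}
\cR^2=\prod_{l_i\ne1/2}\left(l_i^2-\tfrac14\right).
\end{equation}
Given a regular Bethe state, let $\mathcal S$ be the space of polynomials $P$ satisfying
\begin{equation}\label{S}
\begin{gathered}
\deg P\le L+d-2,\qquad P(-x)=(-1)^dP(x),\\
W_P(x):=P(x+\hf)Q(x-\hf)-P(x-\hf)Q(x+\hf)=O(x^L).
\end{gathered}
\end{equation}
Since $W_P$ has definite parity, these are $m$ linear conditions on $m+r$ coefficients. So $\dim\mathcal S\ge r$, with equality exactly when the conditions are independent.

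\medskip\noindent\textbf{Result 4.} \emph{As a function of the admissible weight, $\langle\MPS_\mu|\bu\rangle$ is an antisymmetric polynomial in $l_1,\dots,l_r$ that belongs to $\mathcal S$ in each variable. If $\dim\mathcal S=r$ and $P_1,\dots,P_r$ is a basis of $\mathcal S$, then}
\begin{equation}\label{det}
\langle\MPS_\mu|\bu\rangle=\mathcal N(\bu)\,\det_{1\le a,i\le r}P_a(l_i),
\end{equation}
\emph{where $\mathcal N(\bu)$ does not depend on $\mu$.}
\medskip

The second statement follows from the first, because $\Lambda^r\mathcal S$ is then one-dimensional. We prove the first on a chain with inhomogeneities $\xi_{2j-1}=\theta_j$ and $\xi_{2j}=-\theta_j$. The linear conditions that arise resemble those of separation of variables for the $\mathfrak{su}_2$ chain \cite{GP}.

Let $K^\mu$ and $p_\mu$ denote \eqref{K} and \eqref{p} on $V_\mu$. For every dominant $\mu$, admissible or not, define
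\begin{equation}
\begin{aligned}
\langle\chi_\mu|&=\sum_{a_1,\dots,a_L}\Tr_{V_\mu}\left[K^\mu_{a_La_{L-1}}(\theta_m)\cdots K^\mu_{a_2a_1}(\theta_1)\right]\langle a_1,\dots,a_L|,\\
\langle\Phi(l)|&=\prod_{j=1}^mp_\mu(\theta_j)\times
\begin{cases}\langle\chi_\mu|,&d\text{ odd},\\ \langle\chi_\mu|+\langle\chi_{\bar\mu}|,&d\text{ even}.\end{cases}
\end{aligned}
\end{equation}
For admissible $\mu$ we have $p_\mu(0)=0$ and $p_\mu'(0)=(-1)^{\lfloor(d-1)/2\rfloor}\cR^2$. By \eqref{sphere}, $\langle\Phi(l)|$ at $\theta_j=0$ is then $\langle\MPS_\mu|$, up to a sign independent of $\mu$.

\emph{Polynomiality.} Since $p(F-\rho)=0$, the matrix $p(x)G(x)$ is a polynomial in $x$ and $F$, whose coefficients are symmetric polynomials in the $l_i^2$. By the Harish-Chandra theorem, the trace on $V_\mu$ of a fixed polynomial in the $F_{ij}$ is a Weyl-invariant polynomial in $l$ times
\[
\dim V_\mu\propto\prod_il_i^\epsilon\prod_{i<j}(l_i^2-l_j^2).
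\]
Hence $\langle\Phi(l)|$ is an antisymmetric polynomial in $l$, of parity $(-1)^d$ in each variable, and it is regular near $\theta_j=0$.

For non-real $\theta_j$, Hermiticity of $F$ gives $\|G(\theta_j)\|\le|\operatorname{Im}\theta_j|^{-1}$. The components of $\langle\Phi(l)|$ are therefore bounded by a constant times $\dim V_\mu\prod_j|p_\mu(\theta_j)|$. So the degree in $l_1$ is at most $L+d-2$.

\emph{Exchange relations.} Let $\nu=\mu-e_1$ with $l_1$ large, so that $\xi=l_1-\hf$. Introduce the operator-valued covectors $\langle Y|_c=\sum Y_a\langle a|_c$ and $\langle K|_{21}=\sum K_{ij}\langle i|_2\langle j|_1$. By \eqref{A}, Result 1 can be written as
\begin{equation}\label{ex0}
\langle K^\nu(\theta)|_{21}\langle Y|_c\,R_{c1}(\theta-\xi)=\langle Y|_c\langle K^\mu(\theta)|_{21}\,R_{c2}(\theta+\xi).
\end{equation}
Multiplying by $R_{c1}(\xi-\theta)$ gives
\begin{equation}\label{ex1}
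\langle Y|_c\langle K^\mu(\theta)|_{21}\,R_{c2}(\xi+\theta)R_{c1}(\xi-\theta)
=\left(1-\frac1{(\theta-\xi)^2}\right)\langle K^\nu(\theta)|_{21}\langle Y|_c .
\end{equation}
The same relation holds for $Y^\dagger$, with $\mu\leftrightarrow\nu$ and $\xi\to-\xi$. Moreover,
\begin{equation}\label{ex2}
\operatorname*{Res}_{\theta=\xi}\langle K^\mu(\theta)|_{21}=\langle Y^\dagger|_2\langle Y|_1,\qquad
\langle K^\nu(\xi)|_{21}=\langle Y|_1\langle Y^\dagger|_2\,R_{12}(2\xi).
\end{equation}
The first formula is \eqref{res}. For the second, take the residue of \eqref{ex0} at $\theta=\xi$, where $R_{c1}$ has residue $\mathbb P_{c1}$, and remove the rightmost $Y$ using $\sum Y_aY_a^\dagger=1$.

\emph{Shifting the weight.} The residue of $t(x)$ at $x=\xi_c$ is
\[
t_c=R_{c,c-1}\cdots R_{c1}R_{cL}\cdots R_{c,c+1},\qquad R_{cb}=R_{cb}(\xi_c-\xi_b).
\]
Take the residue of $\langle\chi_\mu|$ at $\theta_j=\xi$ and apply $t_{2j-1}$. By \eqref{ex1}, the operator $Y$ travels once around the trace and turns each $K^\mu$ into $K^\nu$. The last factor of $t_{2j-1}$ then produces $K^\nu(\xi)$, by \eqref{ex2}. Conversely, apply $t_{2j}$ to $\langle\chi_\nu|$ at $\theta_j=\xi$. Its first factor cancels $R(2\xi)$, and the others carry $Y^\dagger$ around the trace. We obtain
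\begin{equation}\label{shift}
\begin{aligned}
\operatorname{Res}\langle\chi_\mu|\,t_{2j-1}&=\prod_{k\ne j}\left(1-\frac1{(\theta_k-\xi)^2}\right)\langle\chi_\nu|,\\
\langle\chi_\nu|\,t_{2j}&=\left(1-\frac1{4\xi^2}\right)\prod_{k\ne j}\left(1-\frac1{(\theta_k+\xi)^2}\right)\operatorname{Res}\langle\chi_\mu| .
\end{aligned}
\end{equation}
The normalizing factors satisfy
\[
\frac{p_\nu(\theta)}{p_\mu(\theta)}=\frac{(\theta-\xi+1)(\theta+\xi)}{(\theta-\xi)(\theta+\xi+1)},\qquad
\frac{p_\nu(\xi)}{p_\mu'(\xi)}=\frac{2\xi}{2\xi+1}.
\]
Insert these in \eqref{shift}, and use the parity in $l_1$ in the second line. Both lines take the same form,
\begin{equation}\label{sov}
\langle\Phi(\xi_c+\hf,l_2,\dots)|\,t_c=\prod_{b\ne c}\left(1+\frac1{\xi_c-\xi_b}\right)\langle\Phi(\xi_c-\hf,l_2,\dots)| ,
\end{equation}
with $c=2j-1$ and $c=2j$. Both sides are rational in the $\theta_k$ and in $l_2,\dots,l_r$, and they agree on a Zariski-dense set. So \eqref{sov} holds identically, for every site $c$.

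\emph{Homogeneous limit.} By \eqref{sov}, the covector
\[
\prod_b(x-\xi_b)\,\langle\Phi(x+\hf,l_2,\dots)|\,t(x)-\prod_b(x-\xi_b+1)\,\langle\Phi(x-\hf,l_2,\dots)|
\]
vanishes at the $L$ points $x=\xi_c$. It is holomorphic near $x=\theta_j=0$, so at $\theta_j=0$ it is $O(x^L)$. Applying it to $|\bu\rangle$ and using \eqref{tau} gives the last condition in \eqref{S}. This proves Result 4.

\subsection{The rank condition and explicit forms}

For $P\in\mathcal S$ put $Z=W_P/x^L$, so that
\begin{equation}\label{PZ}
\frac{P(x+\hf)}{Q(x+\hf)}-\frac{P(x-\hf)}{Q(x-\hf)}=\frac{x^LZ(x)}{Q(x+\hf)Q(x-\hf)} .
\end{equation}
The map $P\mapsto Z$ annihilates only multiples of $Q$, so its kernel has dimension at most $1-\epsilon$. The polynomial $Z$ has parity $(-1)^{d+1}$ and degree at most $M+d-3$, which leaves $M/2+r-1+\epsilon$ coefficients. At each zero $y$ of $Q$ it obeys
\begin{equation}\label{Zc}
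(y+\hf)^LQ(y-1)\,Z(y+\hf)+(y-\hf)^LQ(y+1)\,Z(y-\hf)=0 .
\end{equation}
This is one condition for each pair $\pm y$. If these $M/2$ conditions are independent, then $\dim\mathcal S=r$. They are independent in two cases.

First, suppose that $M<d$. Then $Z$ has at least $M$ coefficients, and the $M$ values $Z(y\pm\hf)$, with one $y$ from each pair, can be prescribed freely.

Second, suppose that the state has only momentum-carrying roots. The Bethe equations then reduce \eqref{Zc} to $Z(y+\hf)=Z(y-\hf)$. The difference $Z(x+\hf)-Z(x-\hf)$ is an arbitrary polynomial of fixed parity with $M/2+r-1$ coefficients, so its values at the $M/2$ points $y$ can be prescribed freely.

Conversely, \eqref{Zc} says that the right side of \eqref{PZ} has opposite residues at $y\pm\hf$. Thus every solution $Z$ gives a polynomial $P$ by summation. For $N=6$, the Bethe equations and \eqref{br} show that the product of $Q_v$ or $\tilde Q_v$ with $Q_w$ or $\tilde Q_w$ solves \eqref{Zc}. This makes \eqref{det} explicit.

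For $d=4$ and achiral pairs, take $P_1=Q$ and obtain $P_2$ from $Z=[x,-x]_v$. With $l_1=\frac n2+1$, the determinant is proportional to
\begin{equation}
Q(l_1)\sum_{k=1}^{l_1-1/2}\frac{k^L\,[k,-k]_v}{Q(k-\hf)Q(k+\hf)} .
\end{equation}
This is the dependence on $n$ found in \cite{GH}.

For $d=5$ the roots are paired chirally \cite{LGKLP,GB}, and $Q_v,Q_w$ have degree $M/2$. Choose $\tilde Q_v,\tilde Q_w$ of definite parity, and set $Z_1=Q_vQ_w$ and $Z_2=\tilde Q_v\tilde Q_w$. Up to a factor independent of $\mu$, \eqref{det} becomes
\begin{equation}\label{d5}
Q(l_1)Q(l_2)\sum_{k_1=l_2+1/2}^{l_1-1/2}\;\sum_{k_2=1/2-l_2}^{l_2-1/2}(k_1k_2)^L\,
\frac{Z_2(k_1)Z_1(k_2)-Z_1(k_1)Z_2(k_2)}{\prod_{i=1,2}Q(k_i-\hf)Q(k_i+\hf)} .
\end{equation}

The constant $\mathcal N(\bu)$ is fixed by any one weight at which the determinant is non-zero. For $N=6$ it can be read off from the fuzzy $S^4$ overlap \cite{LGKLP} when $d=5$, and from \eqref{S5} when $d=6$. In both cases the determinant on the standard spheres reduces to a Casoratian of two independent polynomials, so it vanishes for only finitely many $n$.

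\section{Conclusion}\label{s:con}

A Hermitian $\so_d$ vector operator that commutes with the Casimir defines an integrable MPS of the $\so_N$ chain. This settles the integrability of all fuzzy spheres, and for $3\le d<N$ there are no other irreducible Hermitian solutions. We obtained the fuzzy $S^5$ overlaps in closed form, and a determinant formula for the dependence of the overlaps on the bond representation.

By \eqref{sigma}, every member of the family obeys $\sum_a[X_a,[X_a,X_i]]=2(\cR^2-\sigma)X_i$ with a positive coefficient. Let $z$ be the distance to a defect of codimension $q=1$ or $2$, and choose the radius so that $2(\cR^2-\sigma)=3-q$. Then $\phi_i=X_i/z$ solves the classical scalar equations of $\mathcal N=4$ SYM. The weights $(\mu_1,\mu_2)$ of $\so_5$ and $(\mu_1,\mu_2,\hf)$ of $\so_6$ with $\mu_1>\mu_2>0$ therefore give new defects whose tree-level boundary states are integrable in the scalar sector. We have not studied their stability or their holographic duals.

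Some questions remain open. We proved $\dim\mathcal S=r$ only for $M<d$ and for states without nested roots. For other states it is a finite rank condition that must be checked before \eqref{det} or \eqref{d5} is used. Results 1--3 do not depend on it. We have not expressed $\mathcal N(\bu)$ through Gaudin determinants for $N\neq6$, nor computed overlaps at odd length. Finally, a classification at $d=N$ would have to include the continuous families obtained by acting on our states with transfer matrices.

\end{document}
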